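\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}
\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\calI{{\mathcal I}}
\newcommand\OO{\mathrm{O}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\St{\mathrm{St}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\tp{\mathsf T}
\newcommand\init{\operatorname{in}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\tr{\operatorname{tr}}

\title[Classical groups, Gr\"obner bases, and lattice paths]
{Classical groups, Gr\"obner bases,\\ and nonintersecting lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit Gr\"obner bases, over any field, for the orthogonal, special
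orthogonal and symplectic groups, for the Stiefel manifolds, and for the
Grassmannian embedded by symmetric projection matrices. For $\OO(n)$ the basis
consists of the $(n+1)$-minors of a single $2n\times 2n$ matrix. In each case
the components of the special fiber are coordinate subspaces indexed by families
of nonintersecting lattice paths, and they all have the same multiplicity, a
power of $2$. This answers a question of Brandt, Bruce, Brysiewicz, Krone and
Robeva about the degree of $\SO(n)$, provides the correspondence between points
of a linear section and lattice paths sought by Brysiewicz and Gesmundo, and
gives a Pfaffian formula for the degree of the Grassmannian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{BBBKR} the degree of $\SO(n)$ inside the space of $n\times n$ matrices
was computed from Kazarnovskij's integral formula. It turned out to be $2^{n-1}$
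times a determinant of binomial coefficients, hence $2^{n-1}$ times a number of
families of nonintersecting lattice paths. The paths appear only after the
integral has been evaluated, and \cite[\S4]{BBBKR} asks for a direct
explanation, for the symplectic groups as well. The formula was extended to
Stiefel manifolds in \cite{BG21}, where the problem is posed of matching the
points of a suitable linear section with path families. Linear sections with a
combinatorial structure were recently found for $\SO(4)$ and $\SO(5)$ in
\cite{BG26}, but that approach was shown there to fail for $\SO(6)$.

In this paper we solve both problems, for all $n$, by finding Gr\"obner bases.
Each variety degenerates to a scheme with one component for each path family,
and the power of $2$ is the multiplicity of that component. The method also
applies to the Grassmannian of projection matrices studied in \cite{DFRS}. Its
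degree was expressed in \cite{LY} as a sum involving Gamma factors and the
coefficients of an expansion in Jack polynomials. We find that it too counts
lattice paths.

Our strategy goes back to Sturmfels \cite{Stu90}, who used the
Robinson--Schensted--Knuth correspondence to prove that the minors of a given
size of a generic matrix are a Gr\"obner basis. Lattice paths were found in the
resulting initial ideals in \cite{HT}, symmetric matrices were treated in
\cite{Conca}, and Greene's theorem on unions of chains was brought into the
subject in \cite{BC}. In those works the ideals are homogeneous and stable under
general linear groups. Ours are neither, and we use a term order that
breaks the symmetry between the summands of the quadratic form.

Bases of the coordinate rings of $\Sp(n)$ and $\OO(n)$ are known
\cite{DeConcini,Cliff}, but they consist of products of minors rather than of
monomials. The top-degree parts of our equations are relatives of the trace
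relations used for straightening in \cite{DeConcini,KW,Cliff}. Gr\"obner bases
have been computed for $\SO(n)$ with $n\le5$ \cite{BBBKR} and for the cones over
$\OO(3)$ and $\Sp(4)$ \cite{Domokos}; we know of none for general $n$.

\subsection{Cells, chains and paths}\label{ssec:combo}
Fix $1\le m\le n$, and put $[n]:=\{1,\dots,n\}$ and $K:=\{n-m+1,\dots,n\}$.
A \defn{cell} is a pair $(i,j)\in[n]\times K$, drawn in matrix coordinates.
Notice that the $m$ columns are labeled by the {\em last}\/ $m$ elements of
$[n]$. ``In columns $\le k$'' always refers to these labels.

A \defn{chain} is a set of cells, possibly empty, that can be listed so that both
coordinates increase strictly. A matrix $M$ of nonnegative integers
\defn{contains} the chains $C_1,\dots,C_s$ if each cell $(i,j)$ lies on at most
$M_{ij}$ of them. A \defn{path} is a sequence of cells in which each step goes
from $(i,j)$ to $(i+1,j)$ or to $(i,j-1)$. A chain meets a path at most once.

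\subsection{The varieties and the term order}\label{ssec:setup}
Let $X=(x_{ij})$ be a generic matrix with rows $[n]$ and columns $K$, and let
$Y=(y_{ij})$ be a generic symmetric $n\times n$ matrix, so $y_{ij}=y_{ji}$.
We write $X_{I,J}$ for a submatrix, and $x^C$, $y^C$ for the products of the
entries over a set $C$ of cells. We consider four schemes $Z$, each given by an
ideal $\calI_Z$ with integer coefficients.
\begin{itemize}
\item The \defn{Stiefel manifold} $\St(m,n)$ is defined by $X^\tp X=1$.
In particular $\St(n,n)=\OO(n)$.
\item The group $\SO(n)$ is defined, for $m=n$, by $X^\tp X=1$ and $\det X=1$.
\item Let $m,n$ be even, and let $\Omega$ be the $n\times n$ block diagonal matrix
with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
The \defn{symplectic Stiefel manifold} $\St^\omega(m,n)$ is defined by
$X^\tp\Omega X=\Omega_{K,K}$. In particular $\St^\omega(n,n)=\Sp(n)$.
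\item The \defn{Grassmannian} $\Gr(d,n)$ is defined by $Y^2=Y$ and the identity
$\det(1-zY)=(1-z)^d$ of polynomials in $z$. Using $Y\mapsto 1-Y$, we may and do
assume $1\le d\le n/2$. Here we set $m=n$, and the variables correspond to the
cells with $i\le j$.
\end{itemize}
Over $\CC$ these are the usual vanishing ideals. The last one is then the prime
ideal $\langle Y^2-Y,\ \tr Y-d\rangle$ of \cite[Theorem 5.1]{DFRS}.

For a monomial $u$ in the $x_{ij}$, let $M(u)$ be its matrix of exponents. For a
monomial $u$ in the $y_{ij}$, let $M(u)$ be the matrix of exponents of its image
under $y_{ij}\mapsto x_{ij}x_{ji}$. This identifies monomials in $Y$ with
symmetric matrices having even diagonal. We compare two monomials by the first
of the following rules that distinguishes them:
\begin{enumerate}
\item the one of larger degree is larger;
\item at the last row where the row sums of $M$ differ, the one with the
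{\em smaller}\/ sum is larger;
\item likewise for column sums;
\item lexicographic order, with $x_{ij}\succ x_{i'j'}$ when $i<i'$, or $i=i'$ and
$j<j'$; and likewise for the $y_{ij}$ with $i\le j$.
\end{enumerate}
This is a term order. The leading term of a minor of $X$ is its diagonal term.

\subsection{The Gr\"obner bases}\label{ssec:results}
Put $p:=\lceil n/2\rceil$. We call a monomial $u$ \defn{forbidden} for $Z$ in the
following cases, and \defn{admissible} otherwise.
\begin{itemize}
\item For $\St(m,n)$: for some $k\in[n]$, the matrix $M(u)$ contains two chains of
total size $>k$, both in rows $\le k$ or both in columns $\le k$.
\item For $\SO(n)$: the condition for $\St(n,n)$ holds, or $M(u)$ contains a chain
of size $p$ in rows $\le 2p-1$.
\item For $\St^\omega(m,n)$: for some $k\in[n/2]$, the matrix $M(u)$ contains a
chain of size $k+1$ in rows $\le2k$ or in columns $\le 2k$.
\item For $\Gr(d,n)$: the condition for $\St(n,n)$ holds, or $M(u)$ contains a
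chain of size $d+1$.
\end{itemize}

\begin{thm}\label{thm:grob}
Over any field, and for each of the four schemes $Z$, the initial ideal
$\init(\calI_Z)$ is spanned by the forbidden monomials. The following are
Gr\"obner bases.
\begin{enumerate}
\item[(a)] For $\St(m,n)$: the minors of size $n+1$ of
$\mathcal M:=\begin{pmatrix}1_n&X\\X^\tp&1_m\end{pmatrix}$.
\item[(b)] For $\SO(n)$: those minors, and the polynomials
\begin{equation}\label{eq:jacobi}
\det X_{I,J}-(-1)^{\sum I+\sum J}\det X_{[n]\setminus I,\,[n]\setminus J},
\qquad I\subseteq[2p-1],\quad |I|=|J|=p.
\end{equation}
\item[(c)] For $\St^\omega(m,n)$: the principal Pfaffians of size $n+2$ of
$\mathcal S:=\begin{pmatrix}\Omega&X\\-X^\tp&\Omega_{K,K}\end{pmatrix}$.
\item[(d)] For $\Gr(d,n)$: the minors of size $d+1$ of $Y$, and the coefficients
\begin{equation}\label{eq:g}
g:=[z^e]\ (1-z)^{k-d-e}\det\begin{pmatrix}
(1-zY)_{I\cup T,\,I'\cup T}&Y_{I\cup T,\,J}\\
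Y_{J',\,I'\cup T}&(1-z)^{-1}Y_{J',J}\end{pmatrix}.
\end{equation}
Here $k\in[n]$ and $T=[n]\setminus[k]$, and the sets $I,I'\subseteq[k]$ and
$J,J'\subseteq[n]$ satisfy $|I|+|I'|>k$ and $|I|-|J|=|I'|-|J'|=e\ge0$.
\end{enumerate}
\end{thm}

For $k=1$, the polynomials \eqref{eq:g} are the entries of $Y-Y^2$ when $e=0$,
and $d-\tr Y$ when $e=1$.

\subsection{Path families and degrees}\label{ssec:degrees}
To each $Z$ we attach the following numbers, together with
$\beta_s:=\max(\alpha_s,\,n-m+s)$.
\[
\begin{array}{c|ccc}
Z&r&\alpha_s&\kappa\\\hline
\St(m,n)&\min(m,\lfloor n/2\rfloor)&2s&m\\
\SO(n)&\lfloor n/2\rfloor&2s&n-1\\
\St^\omega(m,n)&\min(m,n/2)&2s-1&0\\
\Gr(d,n)&d&2s&d
\end{array}
\]
A \defn{family} consists of pairwise disjoint paths $\pi_1,\dots,\pi_r$, where
$\pi_s$ goes from $(\alpha_s,n)$ to $(n,\beta_s)$. For $\Gr(d,n)$, the path
$\pi_s$ instead stops on reaching the main diagonal. We identify a family with the
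union $F$ of its paths. For the groups, and for $\St(m,n)$ with $n\le 2m-1$,
these are the configurations of \cite{BBBKR,BG21} up to a symmetry of the lattice.

\begin{thm}\label{thm:fiber}
The irreducible components of the scheme defined by $\init(\calI_Z)$ are the
coordinate subspaces spanned by the families $F$. Each has multiplicity
$2^\kappa$. More precisely, there are $\kappa$ special cells outside $F$ such
that the primary component at $F$ is generated by the squares of their
variables, and by all the other variables outside $F$.
\end{thm}

The special cells are described in \S\ref{ssec:upper}. For example, $\OO(3)$
has two families, drawn here with $\bullet$, and their special cells with $\circ$:
\[
\begin{pmatrix}\cdot&\cdot&\circ\\ \cdot&\circ&\bullet\\ \circ&\bullet&\bullet\end{pmatrix},
\qquad
\begin{pmatrix}\cdot&\cdot&\circ\\ \cdot&\bullet&\bullet\\ \circ&\bullet&\circ\end{pmatrix}.
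\]
So $\deg\OO(3)=2\cdot2^3$.

\subsection{Plan of the paper}
In \S\ref{sec:count} we recall the facts about tableaux that let us count
admissible monomials, and give a criterion for a Gr\"obner basis. We prove
theorem \ref{thm:grob} for the groups and Stiefel manifolds in \S\ref{sec:frames},
and for the Grassmannian in \S\ref{sec:grass}. In \S\ref{sec:fiber} we determine
the special fiber, proving theorem \ref{thm:fiber}. In \S\ref{sec:conclusion} we
deduce the degree formulas, and construct linear sections whose points map
$2^\kappa$-to-one onto the families.

\section{Counting monomials}\label{sec:count}

\subsection{The Burge correspondence}
Write $\lambda'_s$ for the length of the $s$th column of a partition $\lambda$.
All tableaux are semistandard. We use the column-insertion form of the
Robinson--Schensted--Knuth correspondence \cite{Burge}, \cite[\S A.4.1]{Fulton},
together with Greene's theorem \cite{Greene}, \cite[\S3.1]{Fulton}.

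\begin{prop}[Burge, Greene]\label{prop:burge}
For each matrix $M$ of nonnegative integers there is a partition $\lambda(M)$,
of size $\sum M_{ij}$, such that $\lambda'_1+\dots+\lambda'_s$ is the largest total
size of $s$ chains contained in $M$. Moreover:
\begin{enumerate}
\item There is a bijection $M\mapsto(P,Q)$ from matrices indexed by $[n]\times K$
to pairs of tableaux of equal shape, with entries in $[n]$ and in $K$ respectively.
The entries $\le k$ of $P$ (resp.\ $Q$) fill the shape $\lambda$ of the submatrix
of $M$ formed by the rows (resp.\ columns) $\le k$.
\item For $m=n$, the map $M\mapsto P$ is a bijection from symmetric matrices with
even diagonal to tableaux whose rows all have even length.
\end{enumerate}
\end{prop}

For the second part see \cite[\S3]{Burge} or \cite[Theorem 29]{PPS}.

\subsection{Orthogonal and symplectic tableaux}\label{ssec:reps}
We recall some facts about representations over $\CC$; see
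\cite[\S17.3, \S19.5]{FH} and \cite{Proctor}.

The irreducible representations $V_\lambda$ of $\OO(n)$ are indexed by the
partitions with $\lambda'_1+\lambda'_2\le n$, and $V_\lambda$ occurs in
$(\CC^n)^{\otimes|\lambda|}$. Tensoring with the determinant replaces $\lambda'_1$
by $n-\lambda'_1$. The restriction of $V_\lambda$ to $\SO(n)$ is irreducible if
$\lambda'_1<n/2$. If $\lambda'_1=n/2$, it is the sum of two irreducibles of equal
dimension, whose highest weights differ in the sign of the last coordinate.
The irreducibles of $\SO(n)$ so obtained are pairwise inequivalent.

The restriction of $V_\lambda$ to $\OO(n-1)$ is the sum of the $V_\mu$, once each,
for which $\mu'_1+\mu'_2\le n-1$ and $\lambda/\mu$ is a horizontal strip. Call a
tableau with entries in $[n]$ \defn{orthogonal} if, for every $k\in[n]$, its first
two columns together have at most $k$ entries $\le k$. Iterating the branching
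rule shows that $\dim V_\lambda$ is the number of orthogonal tableaux of shape
$\lambda$ \cite{Proctor}.

The irreducible representations of $\Sp(n)$ are indexed by the partitions with
$\lambda'_1\le n/2$, and the one indexed by $\lambda$ again occurs in
$(\CC^n)^{\otimes|\lambda|}$. Its dimension is the number of \defn{symplectic}
tableaux of shape $\lambda$ \cite{King}. These are the tableaux with entries in
$[n]$ whose first column has at most $k$ entries $\le 2k$, for every $k$.

Let $\CC[Z]_{\le t}$ be the space of functions on $Z(\CC)$ given by polynomials
of degree $\le t$. If $Z$ is one of these groups, the matrix coefficients of an
irreducible $V\subseteq(\CC^n)^{\otimes a}$ with $a\le t$ span a subspace of
$\CC[Z]_{\le t}$ of dimension $(\dim V)^2$. The subspaces coming from inequivalent
$V$ are independent.

\subsection{A criterion}
\begin{prop}\label{prop:criterion}
Let $G\subseteq\calI_Z$. Suppose that each forbidden monomial is divisible by the
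leading monomial of an element of $G$ with leading coefficient $\pm1$.
\begin{enumerate}
\item If the admissible monomials are linearly independent on $Z(\CC)$, then over
any field $G$ is a Gr\"obner basis of $\calI_Z$, and $\init(\calI_Z)$ is spanned by
the forbidden monomials.
\item They are independent if, for each $t$, the number of admissible monomials
of degree $\le t$ is at most $\dim\CC[Z]_{\le t}$.
\end{enumerate}
\end{prop}

\begin{proof}
Division by $G$ rewrites a forbidden monomial, modulo $\calI_Z$, as an integer
combination of smaller admissible monomials. It does not raise the degree. So the
admissible monomials of degree $\le t$ span $\CC[Z]_{\le t}$, which proves (2).

Under the hypothesis of (1), they form a $\ZZ$-basis of the quotient by $\calI_Z$,
and hence a basis over any field. If an element of the ideal had an admissible
leading monomial, rewriting its other terms would give a nontrivial relation among
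admissible monomials. So all leading monomials are forbidden, and (1) follows.
\end{proof}

\section{The groups and the Stiefel manifolds}\label{sec:frames}

\subsection{The minors}\label{ssec:minors}
Unimodular row and column operations turn $\mathcal M$ into
$1_n\oplus(1_m-X^\tp X)$. So its minors of size $n+1$ generate $\calI_{\St(m,n)}$.
We index its rows and columns by the disjoint union $[n]\sqcup K$.

\begin{lem}\label{lem:minor}
Let $C,C'$ be chains with $|C|+|C'|=k+1$, where $k\in[n]$, both in rows $\le k$ or
both in columns $\le k$. Then some minor of $\mathcal M$ of size $n+1$ has leading
term $\pm x^Cx^{C'}$.
\end{lem}

\begin{proof}
Let $I,I'$ be the sets of rows of $C,C'$, let $J,J'$ be their sets of columns, and
put $T=[n]\setminus[k]$. Suppose first that $I,I'\subseteq[k]$. Take the minor with
rows $(I\cup T)\sqcup J'$ and columns $(I'\cup T)\sqcup J$. Its size is
$(k+1)+(n-k)=n+1$.

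A term of this determinant uses at most $|J|$ entries of $X$ and at most $|J'|$
entries of $X^\tp$, so it has degree at most $k+1$. A term of degree exactly $k+1$
uses $|T|$ diagonal entries of the block $1_n$. These are indexed by a set
$U\subseteq(I\cap I')\cup T$. The part of degree $k+1$ is therefore
\begin{equation}\label{eq:top}
\sum_{\substack{U\subseteq(I\cap I')\cup T\\ |U|=|T|}}
\pm\det X_{(I\cup T)\setminus U,\,J}\ \det X_{(I'\cup T)\setminus U,\,J'}.
\end{equation}
The summand $U=T$ involves no row in $T$, while every monomial of every other
summand does. By rule (2), the leading term is that of
$\pm\det X_{I,J}\det X_{I',J'}$, namely $\pm x^Cx^{C'}$.

If instead $J,J'\subseteq[k]$, then $T\subseteq K$, since $J\cup J'$ is nonempty.
Take the minor with rows $I'\sqcup(J\cup T)$ and columns $I\sqcup(J'\cup T)$. Its
top part is \eqref{eq:top} with the roles of rows and columns exchanged. All its
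monomials have the same row sums, and rule (3) selects the summand $U=T$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:grob}(a)]
Every forbidden monomial is divisible by a monomial $x^Cx^{C'}$ as in the lemma,
so proposition \ref{prop:criterion} applies.

Let $m=n$. By proposition \ref{prop:burge}, a monomial is admissible exactly when
$P$ and $Q$ are both orthogonal. The number of admissible monomials of degree
$\le t$ is thus
\[
\sum_{|\lambda|\le t}(\dim V_\lambda)^2\ \le\ \dim\CC[\OO(n)]_{\le t},
\]
and they are independent on $\OO(n)$.

Let $m<n$. Our labeling of the columns ensures that a monomial admissible for
$\St(m,n)$ is admissible for $\OO(n)$. Deleting the first $n-m$ columns maps
$\OO(n)$ to $\St(m,n)$. So a linear relation on $\St(m,n)$ would pull back to one
on $\OO(n)$.
\end{proof}

\subsection{Determinant one}
\begin{proof}[Proof of theorem \ref{thm:grob}(b)]
Modulo $\calI_{\SO(n)}$ we have $X^{-1}=X^\tp$ and $\det X=1$. So the polynomials
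\eqref{eq:jacobi} lie in the ideal, by Jacobi's formula for the minors of an
inverse. If $n$ is odd, the first minor in \eqref{eq:jacobi} has larger degree than
the second. If $n$ is even, the degrees agree, but only the second minor involves
row $n$. In both cases the leading term is the diagonal term of $X_{I,J}$. These
terms account for the additional forbidden monomials.

It remains to count. The admissible monomials correspond to pairs $(P,Q)$ of
orthogonal tableaux such that the first column of $P$ has fewer than $p$ entries
$\le2p-1$. This last condition always holds if the shape has $\lambda'_1<n/2$, and
never holds if $\lambda'_1>n/2$.

Suppose that $\lambda'_1=p=n/2$. The condition then says that the shape $\mu$ of
the entries $\le n-1$ has $\mu'_1=p-1$ rather than $\mu'_1=p$. As
$V_\lambda\cong V_\lambda\otimes\det$, tensoring with the determinant permutes the
constituents $V_\mu$ of the restriction to $\OO(n-1)$. It exchanges these two
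values of $\mu'_1$. So exactly half of the tableaux $P$ qualify, and this shape
contributes $2(\frac12\dim V_\lambda)^2$ monomials.

In every case, then, the shape $\lambda$ contributes the sum of the squares of the
dimensions of the $\SO(n)$-irreducibles attached to it in \S\ref{ssec:reps}.
Proposition \ref{prop:criterion} finishes the proof.
\end{proof}

\subsection{The Pfaffians}
\begin{proof}[Proof of theorem \ref{thm:grob}(c)]
A unimodular congruence turns $\mathcal S$ into
$\Omega\oplus(\Omega_{K,K}-X^\tp\Omega X)$. So its principal Pfaffians of size $n+2$
generate the ideal.

Let $C$ be a chain of size $k+1$, with rows $I$ and columns $J$, and put
$T=[n]\setminus[2k]$. Suppose that $I\subseteq[2k]$. Take the Pfaffian on
$(I\cup T)\sqcup J$, which has size $n+2$, and expand it over perfect matchings.
Its terms have degree at most $|J|$. Equality requires that every element of $J$ be
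matched into $I\cup T$, and that the remaining $|T|$ elements be matched by
$\Omega$. So the top part is
\[
\sum_U\pm\det X_{(I\cup T)\setminus U,\,J},
\]
where $U\subseteq I\cup T$ runs over the unions of pairs $\{2i-1,2i\}$ with
$|U|=|T|$. Rule (2) selects $U=T$, and the leading term is $\pm x^C$. If
$J\subseteq[2k]$, we use the Pfaffian on $I\sqcup(J\cup T)$ and rule (3) instead.

For $m=n$, a monomial is admissible exactly when $P$ and $Q$ are both symplectic.
The count, and the passage to $m<n$, are now as in \S\ref{ssec:minors}.
\end{proof}

\section{The Grassmannian}\label{sec:grass}

We prove theorem \ref{thm:grob}(d) in three steps. We check that the equations
hold, we find their leading terms, and we show that those terms account for all the
forbidden monomials. The last step needs an argument, because a single variable
$y_{ij}$ supplies two cells of $M(u)$.

\subsection{The equations}
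Over a local ring an idempotent matrix is conjugate to a diagonal one, and the
identity $\det(1-zY)=(1-z)^d$ forces its rank to be $d$. So the minors of $Y$ of
size $d+1$ lie in $\calI_{\Gr(d,n)}$.

\begin{lem}
The polynomials $g$ of \eqref{eq:g} lie in $\calI_{\Gr(d,n)}$.
\end{lem}

\begin{proof}
We work with power series in $z$, modulo the ideal. Put $A=1-zY$. Then
\[
\det A=(1-z)^d,\qquad A^{-1}=\frac{1-z+zY}{1-z},\qquad
A^{-1}Y=YA^{-1}=YA^{-1}Y=\frac{Y}{1-z}.
\]
Put $R=[k]\setminus I$ and $R'=[k]\setminus I'$, and let $\Delta(z)$ be the
determinant in \eqref{eq:g}. Expanding along the unit rows and columns shows that
\[
\Delta(z)=\pm\det\begin{pmatrix}
A&Y_{[n],J}&1_{[n],R}\\
Y_{J',[n]}&(1-z)^{-1}Y_{J',J}&0\\
1_{R',[n]}&0&0\end{pmatrix}.
\]
The Schur complement of $A$ in this matrix has size $|J'|+|R'|=k-e$, and its block
$J'\times J$ vanishes. Hence
\[
(1-z)^{k-d-e}\Delta(z)=\pm\det\begin{pmatrix}
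0&Y_{J',R}\\ Y_{R',J}&(1-z+zY)_{R',R}\end{pmatrix}.
\]
Each nonzero term on the right takes exactly $|R'|-|J|$ entries from the lower right
block. Since $|R'|-|J|=e+k-|I|-|I'|<e$, the coefficient of $z^e$ is zero.
\end{proof}

\subsection{The leading terms}
Write $C^\tp$ for the transpose of a set of cells.

\begin{lem}\label{lem:lead}
\begin{enumerate}
\item For any chain $C$, the minor of $Y$ with diagonal $C$ has leading term $y^C$.
\item Let $C$ be a chain consisting of $C_-$ followed by $C_+$, and let $C'$ be a
chain consisting of $C_-^\tp$ followed by $C'_+$. Suppose that both lie in rows
$\le k$, and that $|C|+|C'|>k$. Then some $g$ has leading term
$\pm y^{C_-}y^{C_+}y^{C'_+}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All terms of the minor have the same degree and the same row sums, so only
rule (4) matters. Let $(a,b)$ be the first cell of $C$. Any other position of the
submatrix has labels $(a',b')$ with $a'\ge a$, $b'\ge b$ and $a'+b'>a+b$, and
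therefore $y_{a'b'}\prec y_{ab}$. So $y_{ab}$ is the largest variable present, and it
occurs only once. The leading term is $y_{ab}$ times that of its cofactor, and we
conclude by induction.

(2) Let $I,I'$ be the sets of rows of $C,C'$, let $J,J'$ be the sets of columns of
$C_+,C'_+$, and let $e=|C_-|$. Give $z$ degree $-1$. The entries of the four blocks
in \eqref{eq:g} then have degrees $0$, $1$, $1$ and at most $1$. A term that uses
$c$ entries of the lower right block has degree at most $|J|+|J'|-c$. So to find the
part of $g$ of the top degree $e+|J|+|J'|$, we may replace that block by $0$, and the
factor $(1-z)^{k-d-e}$ by $1$.

Each term then uses $e+|T|$ entries of $1-zY$. To contribute to $z^e$, it must take
the summand $1$ from exactly $|T|$ diagonal entries. The top part of $g$ is thus
\[
\sum_{\substack{U\subseteq(I\cap I')\cup T\\|U|=|T|}}
\pm\,\Phi\big((I\cup T)\setminus U,\ (I'\cup T)\setminus U\big),
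\qquad
\Phi(I,I'):=\det\begin{pmatrix}Y_{I,I'}&Y_{I,J}\\Y_{J',I'}&0\end{pmatrix}.
\]
For a monomial $u$ of $\Phi(I,I')$, the $i$th row sum of $M(u)$ is the number of the
sets $I,I',J,J'$ that contain $i$. Passing from $U=T$ to any other $U$ raises some row
sum indexed by $T$, and lowers none of those. By rule (2), it remains only to show
that $\Phi(I,I')$ has the stated leading term.

Suppose that $e\ge1$, and let $(a,b)$ be the first cell of $C_-$. Then $a=\min I$ and
$b=\min I'$. The elements of $J$ exceed $b$ and those of $J'$ exceed $a$, because
$C$ and $C'$ are chains. As in (1), $y_{ab}$ is the largest variable in the matrix
and occurs only once. Its cofactor is the determinant $\Phi$ obtained by deleting
$(a,b)$ from $C_-$. We are thus reduced to $e=0$. There
$\Phi=\pm\det Y_{I,J}\det Y_{I',J'}$, and (1) applies.
\end{proof}

\subsection{Exchanging chains}
\begin{lem}\label{lem:exchange}
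Every monomial $u$ forbidden for $\Gr(d,n)$ is divisible by the leading monomial of a
minor of $Y$ of size $d+1$, or of some $g$.
\end{lem}

\begin{proof}
The sum $i+j$ increases strictly along a chain, so different cells of a chain carry
different variables. Hence $y^C$ divides $u$ for any chain $C$ contained in $M(u)$.
This settles the case of a chain of size $d+1$.

Otherwise, as $M(u)$ is symmetric, it contains chains $C,C'$ in rows $\le k$ with
$|C|+|C'|>k$. If $y^Cy^{C'}$ divides $u$, apply lemma \ref{lem:lead}(2) with
$C_-=\varnothing$.

If not, some variable with exponent $1$ in $u$ is used by both chains. As $M(u)$
contains $C,C'$, it is used at a cell $(a,b)\in C$ and at its transpose $(b,a)\in C'$;
here $a=b$ is allowed. Choose such a variable with $a+b$ maximal. Let $C_-$ and $C'_-$
be the initial segments of $C$ and $C'$ ending at these two cells, and let $C_+$ and
$C'_+$ be the rest. By symmetry we may assume $|C_-|\ge|C'_-|$.

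Replace $C'$ by $C_-^\tp\cup C'_+$. Since $C_-^\tp$ also ends at $(b,a)$, this is a
chain in rows $\le k$, and it is at least as large as $C'$. The variables of $C_-$ have
index sum at most $a+b$, and those of $C_+$ and $C'_+$ have larger index sum. By
maximality, a variable used by both $C_+$ and $C'_+$ has exponent at least $2$ in $u$.
So $y^{C_-}y^{C_+}y^{C'_+}$ divides $u$, and lemma \ref{lem:lead}(2) applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:grob}(d)]
By proposition \ref{prop:burge}, the admissible monomials of degree $\le t$ correspond
to the orthogonal tableaux whose shape $\lambda$ has even rows, $\lambda'_1\le d$ and
$|\lambda|\le2t$. Their number is $\sum\dim V_\lambda$, summed over these shapes. By
proposition \ref{prop:criterion}, it suffices to show that this sum is at most
$\dim\CC[\Gr(d,n)]_{\le t}$.

The vectors $v_a=e_{2a-1}+\sqrt{-1}\,e_{2a}$, for $1\le a\le d$, span an isotropic
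subspace. For $s\le d$ put $h_s=\det(v_a^\tp Yv_b)_{a,b\le s}$. This polynomial has
degree $s$. Under conjugation by $\SO(n)$ it is a highest weight vector of weight
$(2^s)$, for a Borel subgroup fixing the flag spanned by the $v_a$. It takes the value
$1$ at the projection onto $\langle e_1,e_3,\dots,e_{2d-1}\rangle$.

So for each of our shapes, $\prod_sh_s^{(\lambda_s-\lambda_{s+1})/2}$ is a nonzero
highest weight vector of weight $\lambda$ in $\CC[\Gr(d,n)]_{\le t}$. If
$\lambda'_1=n/2$, a reflection carries it to one whose weight has the last coordinate
negated. Thus $\CC[\Gr(d,n)]_{\le t}$ contains each $V_\lambda$ as an $\SO(n)$-module.
These modules have no constituents in common, which gives the inequality.
\end{proof}

\section{The special fiber}\label{sec:fiber}

Call a set of cells a \defn{face} if every monomial supported on it is admissible. The
radical of $\init(\calI_Z)$ is the Stanley--Reisner ideal of this simplicial complex,
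and the components of the special fiber correspond to the maximal faces. We first
identify these. We then bound each multiplicity from above, and their sum from below.

\subsection{The components}
Taking large exponents in the definition of a forbidden monomial, we see that for
$Z\ne\Gr(d,n)$ a set $F$ is a face if and only if
\begin{equation}\label{eq:face}
\begin{gathered}
\text{every chain in $F$ of size $s\ge1$ has $s\le r$,}\\
\text{and ends in a row $\ge\alpha_s$ and a column $\ge\beta_s$.}
\end{gathered}
\end{equation}
Here we have used that a chain of size $s$ automatically ends in a column $\ge n-m+s$.
The extra monomials forbidden for $\SO(n)$ make no difference, since their squares are
forbidden for $\OO(n)$. For $\Gr(d,n)$, a set $F$ is a face if and only if
$F\cup F^\tp$ satisfies \eqref{eq:face}.

The next statement is a variant of the description in \cite{HT}.

\begin{prop}\label{prop:facets}
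The maximal faces are the families.
\end{prop}

\begin{proof}
First let $Z\ne\Gr(d,n)$. The sequences $\alpha_s$ and $\beta_s$ are strictly
increasing, so only $\pi_1,\dots,\pi_{s-1}$ can meet the rows $<\alpha_s$ or the columns
$<\beta_s$. A chain meets each path at most once. So families satisfy \eqref{eq:face}.
They all have the same size, and it remains to put any face $F$ inside a family.

Call a set of cells an upper set if it is closed under moving down or to the right. Put
$U_{r+1}=\varnothing$. For $s=r,\dots,1$, let $U_s$ be the upper set generated by
\begin{itemize}
\item the cells $(\alpha_s,n)$ and $(n,\beta_s)$;
\item the last cells of the chains of size $s$ in $F$;
\item the cells $q-(1,1)$ for $q\in U_{s+1}$.
\end{itemize}
By \eqref{eq:face} and induction, $U_s$ lies in rows $\ge\alpha_s$ and columns
$\ge\beta_s$. Its rim $\pi_s:=\{q\in U_s:\ q-(1,1)\notin U_s\}$ is therefore a path from
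$(\alpha_s,n)$ to $(n,\beta_s)$. The third kind of generator ensures that
$U_{s+1}\subseteq U_s\setminus\pi_s$, so these paths are disjoint.

Given $q\in F$, we have $q\in U_1$. Take the largest $s$ with $q\in U_s$. If
$q\notin\pi_s$, then $q$ lies strictly southeast of a generator of $U_s$. That generator
cannot be of the first kind. If it is of the second kind, then $q$ ends a chain of size
$s+1$ in $F$, so $s<r$ and $q\in U_{s+1}$. If it is of the third kind, then again
$q\in U_{s+1}$. Both contradict the choice of $s$, so $q\in\pi_s$.

For $\Gr(d,n)$, apply this to $F\cup F^\tp$. The resulting paths are symmetric, and their
halves on or above the main diagonal form a family. Conversely, a family together with
its transpose satisfies \eqref{eq:face}.
\end{proof}

For $\St^\omega(m,n)$ the initial ideal is squarefree, so this proves theorem
\ref{thm:fiber} in that case.

\subsection{The individual multiplicities}\label{ssec:upper}
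Let $Z$ be $\St(m,n)$ or $\Gr(d,n)$, and fix a family $F$. We call the cells outside $F$
\defn{holes}, and write $x_q$ for the variable of a cell $q$ in both cases. Let
$\mathcal J_F$ be the ideal obtained from $\init(\calI_Z)$ by setting the variables of
$F$ equal to $1$. Its colength is the multiplicity of the component $F$, and its
generators generate the primary component.

A \defn{diagonal} $D$ is the set of all cells with a given value of $j-i$. It is a chain.
If its last cell is $(k,n)$, then it lies in rows $\le k$, and if its last cell is $(n,k)$,
then it lies in columns $\le k$. We call $k$ the \defn{index} of $D$. The paths meeting $D$
are $\pi_1,\dots,\pi_\rho$ for some $\rho$. Each meets it once, in this order from
northwest to southeast; in particular $F$ determines its paths. From the endpoints of the
paths we read off
\[
\rho=\min(\lfloor k/2\rfloor,|D|)\ \text{ for }\St(m,n),
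\qquad
\rho=\min(\lfloor k/2\rfloor,d)\ \text{ for }\Gr(d,n).
\]

A hole is \defn{special} if it is the last hole on a diagonal of odd index $k$. For
$\Gr(d,n)$ we also require that $k<2d$.

\begin{lem}\label{lem:special}
There are exactly $\kappa$ special holes. The ideal $\mathcal J_F$ contains $x_q^2$ for
each special hole $q$, and $x_q$ for every other hole.
\end{lem}

\begin{proof}
For $\Gr(d,n)$, the diagonal of index $k$ has $k>\rho$ cells, so there are $d$ special
holes. Now consider $\St(m,n)$, and let $k$ be odd. The diagonal ending at $(k,n)$ has
$\min(k,m)$ cells, so it has a hole if and only if $k<2m$. The diagonal ending at $(n,k)$
has $k-n+m$ cells, so it has a hole if and only if $k>2(n-m)$. We count the latter only
for $k<n$. If $2m\le n$, this gives $m+0$ special holes. If $2m>n$, it gives
$\lceil n/2\rceil+(\lfloor n/2\rfloor-n+m)=m$.

Let $q$ be a hole on a diagonal $D$ of index $k$, and put $C=F\cap D$. For $\Gr(d,n)$ and
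$k\ge2d$, the chain $C\cup\{q\}$ has size $d+1$, so $x_q\in\mathcal J_F$. In all other
cases $|C|=\rho=\lfloor k/2\rfloor$. Suppose that $D$ ends at $(k,n)$; for a diagonal
ending at $(n,k)$, exchange rows and columns in what follows.

Two copies of $C\cup\{q\}$ have total size $>k$, so $x_q^2\in\mathcal J_F$. If $k$ is even,
then $C\cup\{q\}$ and $C$ have total size $k+1$, so $x_q\in\mathcal J_F$.

Finally, let $k=2\rho+1$, and suppose that there is a later hole $q'$ on $D$. The adjacent
diagonal $D^-$ ending at $(k-1,n)$ has at least $|D|-1\ge\rho$ cells, so it is met by the
same paths $\pi_1,\dots,\pi_\rho$. If one of these paths meets $D$ after $q'$, then it meets
$D^-$ weakly southeast of $q'$. So we obtain a chain by taking $q$, the cells of $C$ before
$q'$, and the cells on $D^-$ of the remaining paths. This chain has size $\rho+1$, lies in
rows $\le k-1$, and has $q$ as its only hole. Together with $F\cap D^-$ it has total size
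$2\rho+1>k-1$. Hence $x_q\in\mathcal J_F$.
\end{proof}

Each multiplicity is therefore at most $2^\kappa$. If equality holds, then $\mathcal J_F$
is generated by the monomials listed in the lemma.

\subsection{The total degree}
\begin{lem}\label{lem:lower}
For $Z=\St(m,n)$ or $\Gr(d,n)$, the degree of $\init(\calI_Z)$ is at least $2^\kappa$ times
the number of families.
\end{lem}

\begin{proof}
Let $H(t)$ be the number of admissible monomials of degree $\le t$, and let $H_0(t)$ be the
number of monomials of degree $\le t$ supported on a face. For large $t$ these are the
Hilbert polynomials of the projective closures of the special fiber and of its reduction.
The latter has degree equal to the number of families. It is thus enough to prove
\begin{equation}\label{eq:inject}
H(t+r+1)\ge2^\kappa H_0(t).
\end{equation}

Consider $\St(m,n)$. By \eqref{eq:face} and proposition \ref{prop:burge}, a monomial
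supported on a face corresponds to a pair $(P,Q)$ with at most $r$ rows, in which row $s$
of $P$ has entries $\ge2s$ and row $s$ of $Q$ has entries $\ge\beta_s$. We attach a new
first column of length $r$ to each tableau, as follows.
\begin{itemize}
\item In $P$, the entry in row $s$ is either $2s-1$ or $2s$.
\item In $Q$, the entry in row $s$ is $\beta_s=n-m+s$ if $s\le n-m$. If $s>n-m$, then
$\beta_s=2s$, and the entry is either $2s-1$ or $2s$.
\item If $n$ is odd and $2m>n$, we may in addition put the entry $n=2r+1$ at the bottom of
both new columns.
\end{itemize}
The results are semistandard, of equal shape, with entries in $[n]$ and $K$. In each, the
first column has at most $\lceil k/2\rceil$ entries $\le k$ and the second has at most
$\lfloor k/2\rfloor$. So they are orthogonal, and correspond to an admissible monomial.

If $2m\le n$, there are $2^r=2^m$ choices. If $2m>n$, there are $2^{r+(r-n+m)}$ choices,
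doubled when $n$ is odd, which is again $2^m$. The pair $(P,Q)$ and the choices can be
recovered from the result, and the degree has grown by at most $r+1$. This proves
\eqref{eq:inject}.

For $\Gr(d,n)$ there is a single tableau $P$, with even rows, at most $d$ in number, and with
entries $\ge2s$ in row $s$. We attach two new columns of length $d$. In row $s$ the first has
entry $2s-1$ or $2s$, and the second has entry $2s$. This gives $2^d$ orthogonal tableaux with
$d$ rows, all of even length, and raises the degree by $d$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fiber}]
The components are given by proposition \ref{prop:facets}, and they all have the same
dimension. For $\St(m,n)$ and $\Gr(d,n)$, each multiplicity is at most $2^\kappa$ by lemma
\ref{lem:special}, and their average is at least $2^\kappa$ by lemma \ref{lem:lower}. So they
all equal $2^\kappa$, and the primary components are as stated.

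For $\SO(n)$, let $q$ be the special hole for $\OO(n)$ on the diagonal ending at $(2p-1,n)$.
With the $p-1$ cells of $F$ on that diagonal it forms a chain of size $p$ in rows $\le2p-1$.
So now $x_q\in\mathcal J_F$, and each multiplicity is at most $2^{n-1}$. Over $\CC$, the two
components of $\OO(n)$ are linearly isomorphic, so $\deg\SO(n)=\frac12\deg\OO(n)$. This forces
equality.
\end{proof}

\begin{rmk}
The special fiber can have embedded components. For $\OO(2)$, the variable $x_{11}$ is
admissible, but it lies in the primary component of the unique family, because
$x_{11}x_{22}^2$ is forbidden.
\end{rmk}

\section{Conclusion}\label{sec:conclusion}
We now return to the questions of \cite{BBBKR,BG21}, and work over $\CC$.

\subsection{The degree formulas}
Our term order refines the degree, so $Z$ and its special fiber have the same degree. By
theorem \ref{thm:fiber}, $\deg Z$ is $2^\kappa$ times the number of families. For the groups
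and Stiefel manifolds, the Lindstr\"om--Gessel--Viennot lemma \cite{GV} turns this into
\[
\deg Z=2^\kappa\det\left[\binom{2n-\alpha_s-\beta_t}{n-\alpha_s}\right]_{1\le s,t\le r}.
\]
This recovers the formulas of \cite{BBBKR,BG21}, with a meaning for each factor. It also
explains the identity $\deg\SO(n+1)=2^n\deg\Sp(n)$, for even $n$, observed in \cite{BBBKR}.
The two complexes of faces are translates of each other, and only the multiplicities differ.

For the Grassmannian we obtain a new formula.

\begin{cor}\label{cor:pf}
For $1\le d\le n/2$ we have $\deg\Gr(d,n)=2^d\Pf(\psi_{st})$, where $(\psi_{st})$ is the skew
matrix of size $2\lceil d/2\rceil$ with
\[
\psi_{st}=\sum_{c=n-2t+1}^{n-2s}\binom{2n-2s-2t}{c}\quad(s<t\le d),
\qquad
\psi_{s,d+1}=2^{n-2s}\quad(d\text{ odd}).
\]
\end{cor}

\begin{proof}
By \cite[Theorem 3.1]{Stembridge}, the number of families with free endpoints on the main
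diagonal is a Pfaffian. Its entries count the disjoint pairs $(\pi_s,\pi_t)$, and when $d$ is
odd an extra row and column count the single paths $\pi_s$.

The path $\pi_s$ has $\ell=n-2s$ steps, so there are $2^\ell$ choices for it. Of these,
$\binom\ell a$ end at $(n-a,n-a)$. With $\ell'=n-2t<\ell$, the number of disjoint pairs is
\[
\sum_{a>a'}\left[\binom\ell a\binom{\ell'}{a'}-\binom\ell{a'}\binom{\ell'}a\right]
=\sum_{c>\ell'}\binom{\ell+\ell'}c-\sum_{c>\ell}\binom{\ell+\ell'}c=\psi_{st},
\]
by Vandermonde's convolution.
\end{proof}

For $d=2$ this gives $2\binom{2n-4}{n-2}$, the value conjectured in \cite{DFRS} and proved in
\cite{LY}. For $\Gr(3,6)$ it gives $8\,(35\cdot1-15\cdot4+16\cdot3)=184$, as computed in
\cite{DFRS}.

\subsection{Linear sections}
Let $N=\dim Z$, which is the size of a family. Choose positive integer weights $w_q$ on the
variables such that the leading monomial of each element of our Gr\"obner basis is its unique
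monomial of largest weight. Such weights exist by \cite[Proposition 1.11]{Stu96}. Write
$\tau\cdot x:=(\tau^{w_q}x_q)_q$.

Let $L=\{x:\ Bx=b\}$ be a generic affine subspace of codimension $N$. In particular, all the
$N\times N$ minors of $(B\,|\,b)$ are nonzero. By Cramer's rule, $L$ has a unique point $p_F$
supported on a given family $F$, and its support is all of $F$. Put
$L_\tau:=\{x:\ \tau\cdot x\in L\}$.

\begin{cor}\label{cor:section}
For all sufficiently small $\tau\ne0$, the subspace $L_\tau$ meets $Z$ transversely in $\deg Z$
points. Send each such point $x$ to the set of the $N$ cells at which $|\tau^{w_q}x_q|$ is
largest. This is a $2^\kappa$-to-one map from $Z\cap L_\tau$ onto the set of families.
\end{cor}

\begin{proof}
The homogenization of our Gr\"obner basis is a Gr\"obner basis of the projective closure of $Z$,
with the same leading monomials. So the projective closures of the varieties $\tau\cdot Z$ form a
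flat family over the $\tau$-line, whose fiber at $0$ is the projective scheme $Z_0$ defined by
$\init(\calI_Z)$ \cite[\S15.8]{Eisenbud}.

The condition on the minors shows that the projective closure $\overline L$ meets $Z_0$ only at the
points $p_F$, and in particular not at infinity. Near $p_F$, theorem \ref{thm:fiber} describes
$Z_0$ as the product of the coordinate subspace $\CC^F$ with a point of length $2^\kappa$. The $N$
equations of $L$ form a regular sequence there, and cut out a scheme of length $2^\kappa$.

It follows that the intersection of the family with $\overline L$ is finite and flat near $\tau=0$.
So for small $\tau$, exactly $2^\kappa$ points of $(\tau\cdot Z)\cap L$, counted with multiplicity,
lie near each $p_F$, and there are no others. The $N$ largest coordinates of a point near $p_F$ are
those indexed by $F$. Finally, the intersection is transverse at $\tau=1$ because $L$ is generic,
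and hence it is transverse for all but finitely many $\tau$.
\end{proof}

\end{document}
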